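\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{palatino}
\usepackage[hidelinks]{hyperref}

\newtheorem{defi}{Definition}[section]
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{theorem}[defi]{Theorem}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}

\title{A short proof of weak-strong stability in relative entropy for the Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of Tabary's weak-strong stability theorem for the homogeneous Landau equation with soft potentials, the Coulomb case included. If $f$ is the weak solution and $g$ the strong one, the proof rests on a formula for $\nabla f-f\nabla\ln g$, obtained by inverting one constant $3\times3$ matrix. This formula replaces three ingredients of the original argument: Desvillettes' entropy production estimate, the weighted ellipticity of the diffusion matrix, and the coercivity estimate based on a cut-off kernel. No additional moment is needed, and the growth hypothesis on $\partial_t\ln g$ turns out to be unnecessary.
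\end{abstract}

\section{Introduction}

\subsection{Background and main result}

Let $\gamma\in[-3,0)$. The space-homogeneous Landau equation for a probability density $f_t$ on $\R^3$ reads
\begin{equation}\label{eq:landau}
\partial_t f=\nabla\cdot\int_{\R^3}a(v-v')(\nabla-\nabla')(ff')\,dv',
\qquad a(z)=|z|^{\gamma}\big(|z|^2\,\mathrm{Id}-z\otimes z\big),
\end{equation}
where a prime indicates the variable $v'$. Coulomb interactions correspond to $\gamma=-3$. Tabary \cite{Tabary} showed that the relative entropy
$$H(f|g)=\int_{\R^3} f\ln\frac fg\in[0,+\infty]$$
of an H-solution $f$ with respect to a sufficiently regular solution $g$ obeys a Gronwall estimate. Our purpose is to give a simpler proof of that result, in the following form. The notions of solution are recalled in Section~\ref{ssec:def}.

\begin{theorem}\label{thm:main}
Let $\gamma\in[-3,0)$, $T>0$, $\kappa\geq1$, $\zeta\geq0$ and
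$$\rho\geq\max(2\kappa,\ 2\kappa+2\gamma+4,\ 2\zeta).$$
Let $f$ be an H-solution and $g$ a positive classical solution of \eqref{eq:landau} on $[0,T]$, and assume the following.
\begin{itemize}
\item (Smoothness) The function $g$ is $C^1$ in $t$ and $C^2$ in $v$.
\item (Logarithmic bounds) The function $K\geq0$ defined by
$$K(s)^2=\big\|\jap v^{-\kappa}\nabla\ln g_s\big\|_{L^\infty}^2+\big\|\jap v^{-\zeta}\nabla^2\ln g_s\big\|_{L^\infty}^2$$
belongs to $L^2(0,T)$. The second term is omitted when $\gamma\geq-2$.
\item (Moments) The numbers $M_{f_0}=\int\jap v^{\rho-\gamma}f_0$ and $M_{g_0}=\int\jap v^{\rho-\gamma}g_0$ are finite.
\end{itemize}
Then, for every $t\in[0,T]$,
\begin{equation}\label{eq:main}
H(f_t|g_t)\leq H(f_0|g_0)\exp\Big(\mathcal C\int_0^tK(s)^2\,ds\Big),
\end{equation}
where $\mathcal C$ depends only on $\gamma,T,\rho,M_{f_0},M_{g_0},H(f_0),H(g_0)$. In particular, $f=g$ if $f_0=g_0$.
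\end{theorem}

In \cite[Theorem 1.1]{Tabary} it is also assumed that $\jap v^{-\nu}\partial_t\ln g\in L^1_tL^\infty_v$ for some $\nu\geq1$. That theorem follows from the one above by taking $\rho=\max(2\kappa,2\kappa+2\gamma+4,2\zeta,\nu)$. Tabary suggested that the extra hypothesis might be relaxed, and the proof below does not use it at all. His second theorem, which verifies the logarithmic bounds for a class of initial data, is a separate matter and is not reproved here.

\subsection{Review of the literature and discussion}

\noindent\textbf{Uniqueness and relative entropy.}
H-solutions were introduced by Villani \cite{Villani}. Uniqueness under additional integrability of both solutions is due to Fournier and Gu\'erin \cite{FG} and, in the Coulomb case, to Fournier \cite{Fournier}. After \cite{Tabary}, Ilin \cite{Ilin} gave a short proof of stability in relative entropy for two \emph{strong} solutions of the Coulomb equation. His estimate involves the $L^\infty$ norms of both solutions and a weighted Fisher information of $f$, so it does not yield Theorem~\ref{thm:main}. Wang \cite{Wang} proves uniqueness for the inhomogeneous equation by duality, assuming both solutions uniformly continuous. Relative entropy estimates for particle approximations can be found in \cite{CHL,FW,KLS}. We know of no earlier proof of the theorem for all H-solutions other than the original one.

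\medskip
\noindent\textbf{Comparison with the original proof.}
In \cite{Tabary}, Desvillettes' entropy production estimate \cite{Des} is first invoked to give a meaning to $\nabla f$. A symmetrization then splits the derivative of $H(f|g)$ into a relative entropy production $\G$ and an error containing second derivatives of $g$. To bound $\G$ from below, $a$ is replaced by a smooth kernel $\tilde a$, the square is expanded, the ellipticity estimate $\tilde a*f\geq c\jap v^\gamma\,\mathrm{Id}$ is applied, and the cross term is integrated by parts in both variables.

Lemma~\ref{lem:key} below does the work of these three estimates at once. It computes the distribution $j=\nabla f-f\nabla\ln g$ from the field whose square is integrated in $\G$. The formula shows both that $\nabla f$ is a function and that $j$ is controlled by $\G$ and $f-g$. The error term is then obtained directly in first-order form, and is bounded by a product of two weighted $L^1$ norms. We also prove the moment bound, so that no result on the Landau equation is assumed.

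\medskip
\noindent\textbf{Origin of the ideas.}
We keep from \cite{Tabary} the general strategy: testing against a truncation of $\ln g$, isolating $\G$, cancelling the singularity as in \eqref{eq:V}, and concluding with a weighted Pinsker inequality (on which see also \cite{BV}). The first-order form of the error appears inside the proof of \cite[Lemma 2.11]{Tabary}, and the use of \eqref{eq:landau} as a continuity equation is as in \cite{Ilin}.

Writing the entropy production with a cross product, and integrating against weighted multiples of $v'f'$, is an idea of Desvillettes and Villani \cite[Part II]{DV} and Desvillettes \cite{Des}. The closest model for Lemma~\ref{lem:key} is the radial case in \cite[Section 2.2]{Des}. We center the multiplier so that no symmetry is needed, and we apply it to $j$ in the sense of distributions. The fact that a density of bounded entropy cannot concentrate near a line is classical, and also underlies the ellipticity estimate \cite[Part I]{DV}. Finally, the propagation of moments is known \cite{Des,CDH}, and combining two weak forms of the equation to prove it follows \cite{CDH}.

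\subsection{Definitions and notation}\label{ssec:def}

We write $\jap v=\sqrt{1+|v|^2}$, $\|h\|_k=\int\jap v^k|h|\,dv$ and $H(f)=\int f\ln f$. On $\R^6$ we set
$$z=v-v',\qquad F=ff',\qquad N=z\times(\nabla-\nabla').$$
We will often use that $|z|\leq\jap v\jap{v'}$ and that
\begin{equation}\label{eq:cross}
a(z)\xi\cdot\eta=|z|^\gamma\,(z\times\xi)\cdot(z\times\eta)\qquad(\xi,\eta\in\R^3).
\end{equation}
By \eqref{eq:cross}, the entropy production is
$$D(f)=2\iint|z|^\gamma\big|N\sqrt F\big|^2\,dv\,dv'.$$
Here $N\sqrt F$ is a distribution on $\{z\neq0\}$, and $D(f)=+\infty$ if it is not a function. In this notation, the definition used in \cite{Villani,Tabary} is the following.

\begin{defi}
Let $f_0$ be a probability density with finite energy and entropy. An \emph{H-solution} on $[0,T]$ is a family $(f_t)$ of probability densities, continuous in $\mathcal D'(\R^3)$ and with constant momentum and energy, such that for all $t\in[0,T]$
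\begin{equation}\label{eq:H}
H(f_t)+\int_0^tD(f_s)\,ds\leq H(f_0)
\end{equation}
and, for all $\varphi\in C^2_c([0,T]\times\R^3)$,
\begin{equation}\label{eq:weak}
\Big[\int\varphi_sf_s\Big]_{s=0}^{s=t}
=\int_0^t\Big(\int f\,\partial_s\varphi-\iint|z|^\gamma N(\varphi+\varphi')\cdot\sqrt F\,N\sqrt F\Big)ds.
\end{equation}
\end{defi}

Since $|z|^\gamma|N(\varphi+\varphi')|^2\leq C\|\varphi_s\|_{C^2}^2\jap z^2$, the double integral is at most $C\|\varphi_s\|_{C^2}\sqrt{D(f_s)}$. By mollification in time, \eqref{eq:weak} therefore extends to compactly supported $\varphi$ that are $C^1$ in $t$ and $C^2$ in $v$.

As in \cite[Section 2.1]{Tabary}, classical solutions are understood to be H-solutions as well. We use this only to bound the moments of $g$.

\section{The weak-strong estimate}

\subsection{Setup}

We work under the hypotheses of Theorem~\ref{thm:main}, and $C$ denotes any constant with the dependence allowed for $\mathcal C$. After some preliminaries, we prove the formula for $j$ (Lemma~\ref{lem:key}), compute the evolution of the relative entropy (Lemma~\ref{lem:evol}), and combine the two.

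The elementary inequality $-f\ln f\leq|v|^2f+e^{-|v|^2}$ and \eqref{eq:H} give
\begin{equation}\label{eq:apriori}
\sup_{t\leq T}\int f_t|\ln f_t|+\int_0^TD(f_s)\,ds\leq C.
\end{equation}

In the variables $(z,v+v')$ we have $N=2z\times\nabla_z$. Thus $N_i=2\partial_\vartheta$, where $\vartheta$ is the angle of $z$ around the $i$-th axis. If $D(f)<\infty$, then $\sqrt F$ is in $H^1$ on almost every circle described by $\vartheta$. The one-dimensional chain rule and integration by parts on these circles give
\begin{equation}\label{eq:chain}
NF=2\sqrt F\,N\sqrt F\quad\text{in }\mathcal D'(\R^6),
\end{equation}
the right-hand side being locally integrable because $\gamma<0$. Functions of $|z|$ are constant on the circles, so they are unaffected by such integrations by parts.

\begin{lemma}[Moments]\label{lem:mom}
For all $t\in[0,T]$, we have $\|f_t\|_{\rho-\gamma}+\|g_t\|_{\rho-\gamma}\leq C$.
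\end{lemma}

\begin{proof}
It suffices to treat $f$. Let $k=\rho-\gamma$. Fix a smooth non-decreasing function $\beta$ with $\beta(x)\leq x$, equal to $x$ on $[0,1]$ and constant on $[2,\infty)$. For $n\geq1$, the function $\varphi=n\beta(\jap v^k/n)$ is constant outside a ball, so it is admissible in \eqref{eq:weak} by conservation of mass. Uniformly in $n$,
$$\jap v|\nabla\varphi|+\jap v^2|\nabla^2\varphi|\leq C\varphi.$$
In particular $\ln\varphi$ is Lipschitz, so $|N(\varphi+\varphi')|\leq C|z|^2\sqrt{\varphi\varphi'}$ for $|z|\leq1$. By Cauchy--Schwarz and $\gamma+4>0$, this region contributes at most $C\sqrt{D(f)}\int\varphi f$ to the integrand of \eqref{eq:weak}.

On $\{|z|>1\}$ we use \eqref{eq:chain}, integrate by parts along the circles, and exchange $v$ and $v'$. The contribution of this region is
$$\iint_{|z|>1}|z|^\gamma F\sum_iN_i^2\varphi
\leq C\iint\big(|z|^2|\nabla^2\varphi|+|z||\nabla\varphi|\big)F
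\leq C\|f\|_2\int\varphi f.$$
Gronwall's lemma and \eqref{eq:apriori} yield $\int\varphi f_t\leq CM_{f_0}$. We let $n\to\infty$ using Fatou's lemma.
\end{proof}

From now on $m=\rho/2$, so that $1\leq\kappa\leq m$ and all moments up to the order $2m-\gamma$ are bounded. One consequence is that $3=-\int v\cdot\nabla g\leq K\|g\|_{\kappa+1}$ whenever $K$ is finite. Hence
\begin{equation}\label{eq:K}
1\leq CK.
\end{equation}

For $\varphi\in C^2(\R^3)$ we define
$$V_\varphi(v,v')=a(z)(\nabla\varphi-\nabla'\varphi'),\qquad
[\varphi]=\big\|\jap v^{-\kappa}\nabla\varphi\big\|_{L^\infty}+\big\|\jap v^{-m}\nabla^2\varphi\big\|_{L^\infty},$$
again omitting the Hessian if $\gamma\geq-2$. The field $V_\varphi$ changes sign when $v$ and $v'$ are exchanged, and
\begin{equation}\label{eq:V}
|V_\varphi|\leq C[\varphi]\,\jap v^m\jap{v'}^m.
\end{equation}
Indeed, if $\gamma\geq-2$ or $|z|\geq1$, this follows from the gradient bound, since $\kappa+\max(\gamma+2,0)\leq m$. Otherwise it follows from the Hessian bound and $|z|^{\gamma+3}\leq1$. We write $V=V_{\ln g}$ and note that $[\ln g]\leq2K$.

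Finally, we introduce
$$L=N\ln(gg'),\qquad W=2N\sqrt F-\sqrt F\,L,\qquad \G=\frac12\iint|z|^\gamma|W|^2.$$
The quantity $\G$ is the relative entropy production of \cite{Tabary}. By \eqref{eq:cross}, antisymmetry and \eqref{eq:V},
\begin{equation}\label{eq:L}
\frac12\iint|z|^\gamma|L|^2F=\iint V\cdot\nabla\ln g\;F\leq CK^2.
\end{equation}
Therefore $\G\leq2D(f)+CK^2$ is integrable on $[0,T]$.

\subsection{A formula for the relative gradient}

We now come to the main step. It takes place at a fixed time, which we omit from the notation.

\begin{lemma}\label{lem:key}
At any time when $D(f)$ and $K$ are finite, the distribution $j=\nabla f-f\nabla\ln g$ is a function, and
\begin{equation}\label{eq:key}
\|j\|_m\leq C\sqrt{\G}+CK\|f-g\|_0.
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1: the matrix.} Choose $r\geq1$, depending only on the energy, such that $f$ has mass at least $3/4$ in $B(0,r)$. Fix $\theta\in C_c^\infty(B(0,2r))$ with $\theta\geq0$ and $\theta=1$ on $B(0,r)$. Let $c\in B(0,2r)$ be the center of mass of $\theta f$, and let $\I$ be its inertia matrix:
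$$c=\frac{\int v\,\theta f}{\int\theta f},\qquad
\I\xi=-\int(v-c)\times\big((v-c)\times\xi\big)\,\theta f\,dv.$$
For a unit vector $\xi$, we have $\I\xi\cdot\xi=\int\operatorname{dist}(v,c+\R\xi)^2\,\theta f\,dv$. The points of $B(0,r)$ within distance $\delta$ of a line form a set of volume at most $2\pi r\delta^2$. By \eqref{eq:apriori}, the mass of $f$ in this set is at most $2\pi r\delta^2\Lambda+C/\ln\Lambda$ for every $\Lambda>1$. Taking $\Lambda$ large and then $\delta$ small makes this less than $1/4$. Hence $\I\xi\cdot\xi\geq\delta^2/2$, and $|\I^{-1}|\leq C$.

\smallskip
\textit{Step 2: the formula.} By \eqref{eq:chain}, we have in $\mathcal D'(\R^6)$
\begin{equation}\label{eq:W}
\sqrt F\,W=z\times(jf'-fj').
\end{equation}
Let $p(v)=\theta(v)(v-c)$. Since $\int pf=0$, writing $z=(v-c)-(v'-c)$ shows that
$$\int p'\times(z\times\xi)\,f'\,dv'=\I\xi\qquad\text{for all }v,\xi\in\R^3.$$
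Taking the cross product of $p'$ with \eqref{eq:W} and integrating in $v'$, we thus obtain
\begin{equation}\label{eq:formula}
\I j=\int p'\times\sqrt F\,W\,dv'+fq,\qquad q(v)=\int p'\times(z\times j')\,dv'.
\end{equation}
This operation is legitimate for distributions, because $p$ is a test function and $z$ is a polynomial. The integral defining $q$ is a duality bracket.

\smallskip
\textit{Step 3: the estimate.} Observe that $j=\nabla(f-g)-(f-g)\nabla\ln g$. Moving the derivative onto the test function, which is supported in $B(0,2r)$, and using \eqref{eq:K}, we get
$$|q(v)|\leq CK\jap v\,\|f-g\|_0.$$
So the right-hand side of \eqref{eq:formula} is a function, and $j$ is one too. As $m+1\leq\rho$, we have $\|fq\|_m\leq CK\|f-g\|_0$. Moreover $|z|\leq C\jap v$ on the support of $p'$, so that by Cauchy--Schwarz
$$\iint\jap v^m|p'|\sqrt F\,|W|
\leq\sqrt{2\G}\,\Big(\iint\jap v^{2m}|z|^{-\gamma}|p'|^2F\Big)^{1/2}
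\leq C\sqrt\G\,\|f\|_{\rho-\gamma}^{1/2}.$$
Together with $|\I^{-1}|\leq C$, these two bounds give \eqref{eq:key}.
\end{proof}

Since $\|f\nabla\ln g\|_m\leq CK$, the lemma also shows that
\begin{equation}\label{eq:L2}
s\mapsto\|j_s\|_m+\|\nabla f_s\|_m\quad\text{belongs to }L^2(0,T).
\end{equation}

\subsection{Evolution of the relative entropy}

Thanks to \eqref{eq:V} and \eqref{eq:L2}, all the collision integrals below converge absolutely.

\begin{lemma}\label{lem:evol}
If $H(f_0|g_0)$ is finite, then for all $t\in[0,T]$,
$$H(f_t|g_t)\leq H(f_0|g_0)+\int_0^t(\B-\G)\,ds,\qquad
\B=\iint V\cdot j\,(g'-f')\,dv\,dv'.$$
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(\R^3)$ be radially non-increasing and equal to $1$ on $B(0,1)$, and set $\chi_R=\chi(\cdot/R)$ for $R\geq1$. We apply \eqref{eq:weak} to $\varphi=\chi_R\ln g$.

For almost every time, the equation for $g$ reads $\partial_sg=\nabla\cdot\big(g\int Vg'\,dv'\big)$, where both $\partial_sg$ and the flux are locally bounded. We may therefore test it against $\chi_Rf/g$, which is compactly supported and lies in $W^{1,1}$ by Lemma~\ref{lem:key}. Since $g\nabla(f/g)=j$, this gives
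$$\int f\,\partial_s\varphi=-\iint V\cdot(\chi_Rj+f\nabla\chi_R)\,g'.$$
By \eqref{eq:chain}, \eqref{eq:cross} and antisymmetry, the double integral in \eqref{eq:weak} equals $\iint V_\varphi\cdot\nabla f\,f'$. Hence
\begin{equation}\label{eq:R}
\Big[\int\chi_Rf_s\ln g_s\Big]_{s=0}^{s=t}
=-\int_0^t\!\!\iint\Big(V\cdot(\chi_Rj+f\nabla\chi_R)\,g'+V_{\chi_R\ln g}\cdot\nabla f\,f'\Big).
\end{equation}

We now let $R\to\infty$. We have $|\nabla^l\chi_R|\leq C\jap v^{-l}$ for $l=1,2$, and $|\ln g(v)|\leq|\ln g(0)|+K\jap v^{\kappa+1}$. Therefore
$$[\chi_R\ln g_s]\leq C\big(K(s)+|\ln g_s(0)|\big),$$
and this bound lies in $L^2(0,T)$. By \eqref{eq:V} and \eqref{eq:L2}, dominated convergence applies to the right-hand side of \eqref{eq:R}. On the left-hand side, the positive part of $f\ln g$ is integrable, because $f\ln g\leq f\ln f+g$. So for every $s$, monotone convergence gives $\int\chi_Rf_s\ln g_s\to H(f_s)-H(f_s|g_s)$, a limit which is finite for $s=0$. Combining this with \eqref{eq:H}, we obtain
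$$H(f_t|g_t)\leq H(f_0|g_0)+\int_0^t\Big(\iint V\cdot(jg'+\nabla f\,f')-D(f)\Big)ds.$$

It remains to expand the square in $D(f)=\frac12\iint|z|^\gamma|W+\sqrt F\,L|^2$. By \eqref{eq:W} and \eqref{eq:cross}, the cross term is $\iint V\cdot(jf'-fj')=2\iint V\cdot jf'$. With \eqref{eq:L}, we find
$$D(f)=\G+\iint V\cdot(2j+f\nabla\ln g)\,f'=\G+\iint V\cdot(j+\nabla f)\,f',$$
and the lemma follows.
\end{proof}

\subsection{Control of the error and conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $H(f_0|g_0)$ is finite. By \eqref{eq:V}, Lemma~\ref{lem:key} and Young's inequality,
$$|\B|\leq CK\,\|j\|_m\,\|f-g\|_m\leq\G+CK^2\|f-g\|_m^2.$$
Lemma~\ref{lem:evol} then gives
$$H(f_t|g_t)\leq h(t):=H(f_0|g_0)+C\int_0^tK(s)^2\|f_s-g_s\|_m^2\,ds,$$
and $h$ is finite and absolutely continuous by Lemma~\ref{lem:mom}.

The inequality $\ln x\leq x-1$ at $x=\sqrt{g/f}$ yields $H(f|g)\geq2-2\int\sqrt{fg}=\int(\sqrt f-\sqrt g)^2$. By Cauchy--Schwarz, we deduce the weighted Pinsker inequality
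$$\|f-g\|_m^2\leq\int\jap v^\rho\big(\sqrt f+\sqrt g\big)^2\int\big(\sqrt f-\sqrt g\big)^2\leq C\,H(f|g).$$
Thus $\frac{dh}{dt}\leq\mathcal CK^2h$ almost everywhere, and integrating this inequality proves \eqref{eq:main}.
\end{proof}

\end{document}
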